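# Weil functors by division with remainder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertram and Souvay proved that smooth manifolds over a topological ring $K$, of any dimension and characteristic, admit a functorial scalar extension to every Weil $K$-algebra. We give a short proof that starts from the definition of smoothness. It rests on one lemma: a smooth germ can be divided by $t-b$, for $b$ nilpotent, with a unique remainder. The value of the extension of $f$ at $x+\sum a_iv_i$ is the remainder of $f(x+\sum t_iv_i)$ on division by the $t_i-a_i$.

## 1. Statement and background

Rings are commutative and unital. Topological rings and modules are Hausdorff, as is implicit in the density arguments of [BS]. Let $K$ be a topological ring with dense unit group $K^\times$. In [BS] the unit group is also open and inversion is continuous; we do not use these two assumptions.

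A *Weil algebra* is a $K$-algebra $A=K\oplus N$, where $N$ is a nilpotent ideal that is free of finite rank over $K$. Fix a basis $a=(a_1,\dots,a_n)$ of $N$ and an integer $k$ with $N^{k+1}=0$. For a topological $K$-module $V$ put
$$V_A=V\otimes_KA=V\oplus V_N,\qquad V_N=a_1V\oplus\dots\oplus a_nV,$$
with the product topology, which does not depend on the basis. Then $A$ is a topological ring with dense unit group $K^\times+N$, and $V_A$ is a topological $A$-module. Let $\pi:V_A\to V$ be the projection. For $U\subset V$ open, put $U_A=\pi^{-1}(U)=U\times V_N$.

Smoothness is meant in the sense of [BGN], recalled in §2. Manifolds come with an atlas.

**Theorem A.** *Let $U\subset V$ be open and let $E$ be a topological $A$-module. Every $K$-smooth map $f:U\to E$ has exactly one $A$-smooth extension $\tilde f:U_A\to E$.*

**Theorem B** (Bertram–Souvay). *To each $K$-manifold $M$, modelled on $V$, one can associate a manifold $T^AM$ with the following properties.*

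* **(a)** *$T^A$ is a functor and preserves finite products.*
* **(b)** *$T^AM$ is smooth over $A$, hence over $K$, and so is $T^Af$ for every $K$-smooth map $f$.*
* **(c)** *$T^AM$ is a bundle over $M$ with fibre $V_N$ and with natural projection and section. Its bundle charts are obtained by applying $T^A$ to the charts of $M$. In the fibres, the chart changes are polynomial of degree at most $k$, without constant term.*
* **(d)** *$T^AU=U_A$ for open $U\subset V$. If a smooth map $p:U\to W$ is polynomial, then $T^Ap$ is its algebraic scalar extension $p_A$.*

*These properties determine $T^A$ up to canonical isomorphism. Moreover, a morphism of Weil algebras $A\to B$ induces, functorially, natural smooth bundle maps $T^AM\to T^BM$ that are linear in the fibres of each bundle chart.*

Theorem B is the main theorem [BS, Theorem 1.2], with the refinements in Theorems 4.2 and 4.4 there. Theorem A with $E=W_A$ gives the existence and uniqueness assertions of [BS, Theorem 3.6].

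### Previous work

Over $\mathbb R$ the functors $T^A$ go back to Weil [W]; see [KMS, Chapter VIII]. The $A$-smooth structure of real Weil bundles is reviewed in [Sh, §3.1]. Kock [Ko] and Kriegl and Michor [KM] treated the real infinite-dimensional convenient setting.

Over general $K$, Bertram proved the extension theorem for iterated dual numbers [B1] and for $K[X]/(X^{k+1})$ [B2]. The general case is due to Bertram and Souvay [BS]; see also Souvay's thesis [So]. The later paper [B3] quotes the result, and [BH] treats tensor products of quadratic algebras.

The simplest proof in full generality known to me is that of [BS]. It uses:

* the simplicial calculus of [B2], its embedding in the cubic calculus, and the extension theorem for jet rings;
* two kinds of limited expansions and a generalized Schwarz lemma;
* a comparison of jets with Taylor polynomials, which gives a truncated chain rule;
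* continuity and smoothness theorems for polynomial maps and their scalar extensions.

### What is new

The new contribution is the proof. It replaces everything in this list by the division lemma of §3, which gives the definition, continuity and uniqueness of $\tilde f$. Smoothness over $A$ takes one further computation, and functoriality then follows from uniqueness. No special Weil algebra is treated first, and no presentation of $A$ as a quotient is needed. The proof does not rely on any cited result.

Three ideas are borrowed.

* Smooth maps preserve congruences, by the telescoping identity (2) below. This is Hadamard's lemma as used by Dubuc and Kock [DK]; see also [CR, §2] and, for vector-valued maps, [Ko].
* The proof of the lemma adapts the operator proof of Weierstrass division for formal power series [L, Chapter IV, §9].
* Proving smoothness over $A$ by extending the identity that defines $f^{[1]}$ is an idea of [B1], also used in [BS].

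## 2. Smooth maps

Let $R$ be a topological ring with dense unit group. A scalar variable $t$ can be *cancelled*: if $\psi(p,t)$ is continuous on an open set and $t\psi=0$, then $\psi$ vanishes wherever $t$ is a unit, hence everywhere.

Let $V,W$ be topological $R$-modules and let $U\subset V$ be open. Put
$$U^{[1]}=\{(x,v,t)\in U\times V\times R: x+tv\in U\}.$$
The class $C^0$ consists of the continuous maps. A continuous map $f:U\to W$ is $C^{r+1}$ if there is a $C^r$ map $f^{[1]}:U^{[1]}\to W$, unique by cancellation, such that
$$f(x+tv)=f(x)+t\,f^{[1]}(x,v,t).\tag{1}$$
The map is *$R$-smooth* if it is $C^r$ for all $r$. In that case $f^{[1]}$ is $R$-smooth too.

We use the following elementary rules. Constants, continuous linear maps and continuous bilinear maps are smooth. So are tuples, composites and restrictions to open sets of smooth maps. If $\Phi:R'\to R$ is a continuous homomorphism of such rings, then $R$-smooth maps are $R'$-smooth.

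These rules follow by simultaneous induction on $r$. The only cases that are not immediate are composites, bilinear maps $\beta$ and change of rings, where the difference quotients are, respectively,
$$g^{[1]}\big(f(x),f^{[1]}(x,v,t),t\big),\qquad \beta(v,x')+\beta(x,v')+t\beta(v,v'),\qquad f^{[1]}(x,v,\Phi(t)).$$

Finally, suppose that the points $x_j=x_0+\lambda_1v_1+\dots+\lambda_jv_j$, for $0\le j\le m$, all lie in $U$. Adding $m$ instances of (1) gives
$$f(x_m)-f(x_0)=\sum_{j=1}^m\lambda_j\,f^{[1]}(x_{j-1},v_j,\lambda_j).\tag{2}$$

## 3. The division lemma

Let $E$ be a topological $A$-module. Let $P$ be an open subset of a topological $K$-module; it serves as a set of parameters. Let $\mathcal O_m$ consist of the $K$-smooth $E$-valued maps $\varphi(p,t_1,\dots,t_m)$ defined on open neighbourhoods of $P\times\{0\}$ in $P\times K^m$. Two such maps are identified if they agree on a smaller neighbourhood.

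Then $\mathcal O_m$ is a module over $A[t_1,\dots,t_m]$. We have $\mathcal O_0\subset\mathcal O_1\subset\cdots$, and $\mathcal O_0$ is the module of $K$-smooth maps $P\to E$. If $P$ is a point, then $\mathcal O_0=E$.

For $b=(b_1,\dots,b_m)$ with all $b_i\in N$, write
$$\varphi\equiv_b\psi\quad\text{if}\quad\varphi-\psi\in\sum_{i=1}^m(t_i-b_i)\,\mathcal O_m .$$
For a polynomial $q\in A[t_1,\dots,t_m]$, the difference $q-q(b)$ lies in the ideal generated by the $t_i-b_i$. Hence
$$q\varphi\equiv_b q(b)\varphi .\tag{3}$$

**Lemma.** *Every $\varphi\in\mathcal O_m$ is congruent under $\equiv_b$ to exactly one element of $\mathcal O_0$, called its remainder. The remainder has the form $\sum_{|\alpha|\le k}b^\alpha c_\alpha$, where the $c_\alpha\in\mathcal O_0$ do not depend on $b$, and $c_0=\varphi|_{t=0}$.*

*Proof.* Put $\rho\varphi=\varphi|_{t_m=0}\in\mathcal O_{m-1}$. By (1), applied in the direction of the last coordinate,
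$$\varphi=\rho\varphi+t_m\,D\varphi$$
for some $D\varphi\in\mathcal O_m$, which is unique by cancellation. So $D$ is $A$-linear, its kernel is $\mathcal O_{m-1}$, and $D(t_m\psi)=\psi$. Therefore
$$\varphi-(t_m-b_m)\psi\in\mathcal O_{m-1}\iff D\varphi=(1-b_mD)\psi .$$
Since $b_mD$ is nilpotent, this equation has exactly one solution, namely $\psi=\sum_{j\ge0}b_m^jD^{j+1}\varphi$. Thus
$$\mathcal O_m=\mathcal O_{m-1}\oplus(t_m-b_m)\,\mathcal O_m ,$$
and the projection onto the first summand is
$$Q_m\varphi=\rho\varphi+b_m\,\rho\psi=\sum_{j=0}^k b_m^j\,\rho D^j\varphi .$$

Both summands are $A[t_1,\dots,t_{m-1}]$-submodules, so $Q_m$ is linear over that ring. Hence $Q=Q_1\cdots Q_m:\mathcal O_m\to\mathcal O_0$ kills each $(t_i-b_i)\mathcal O_m$. It also fixes $\mathcal O_0$ and satisfies $Q\varphi\equiv_b\varphi$. This proves the first assertion. The second follows by composing the formulas for the $Q_i$, since $b^\alpha=0$ for $|\alpha|>k$. ∎

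## 4. Proof of Theorem A

The parameter set $P$ is a point unless stated otherwise.

**Uniqueness.** Let $F$ be an $A$-smooth extension of $f$. We claim that, for all $x\in U$, $v_1,\dots,v_m\in V$ and $b_1,\dots,b_m\in N$,
$$f\Big(x+\sum t_iv_i\Big)\equiv_b F\Big(x+\sum b_iv_i\Big).\tag{4}$$
Apply (2) over $A$ to $F$, with $x_0=x+\sum b_iv_i$ and $\lambda_i=t_i-b_i$. The points $x_j$ project to $x+\sum_{i\le j}t_iv_i$, so they lie in $U_A$ for $t$ near $0$. The factors $F^{[1]}(x_{j-1},v_j,\lambda_j)$ are $K$-smooth in $t$. This proves (4).

By the lemma, $F(x+\sum b_iv_i)$ is the remainder of the left side of (4), so it is determined by $f$. Every point of $U_A$ has the form $x+\sum b_iv_i$.

**Construction.** For the rest of this section, $m=n$ and $\equiv$ means $\equiv_a$. For $z=z_0+\sum a_iz_i\in V_A$, with $z_i\in V$, put
$$\ell_z(t)=z_0+\sum_{i=1}^n t_iz_i\in V .$$
This is $K$-linear in $z$, and $\ell_z(0)=\pi(z)$. In particular, for $s\in A=K_A$ we obtain a polynomial $\ell_s\in K[t_1,\dots,t_n]$ with $\ell_s(a)=s$.

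The map $(z,t)\mapsto f(\ell_z(t))$ is $K$-smooth on an open neighbourhood of $U_A\times\{0\}$. Define $\tilde f$ to be its remainder, with parameter set $P=U_A$. Then $\tilde f:U_A\to E$ is $K$-smooth, and in particular continuous. Fixing $z$ in the defining congruence gives
$$f(\ell_z)\equiv\tilde f(z),\tag{5}$$
and by the lemma this characterizes $\tilde f(z)$. If $z\in U$, then $\ell_z$ is constant, so $\tilde f(z)=f(z)$.

**Smoothness over $A$.** Since $\pi(z+sw)=\pi(z)+\pi(s)\pi(w)$, we have $(U_A)^{[1]}=(U^{[1]})_A$. The construction applies also to the $K$-smooth map $g=f^{[1]}$. We claim that
$$\tilde f(z+sw)=\tilde f(z)+s\,\tilde g(z,w,s)\qquad\text{for }(z,w,s)\in(U_A)^{[1]}.\tag{6}$$
To prove this, we compute the remainder of $f(\ell_z+\ell_s\ell_w)$ in two ways.

First, (1), (3) and (5) give
$$f(\ell_z+\ell_s\ell_w)=f(\ell_z)+\ell_s\,g(\ell_z,\ell_w,\ell_s)\equiv\tilde f(z)+s\,\tilde g(z,w,s).$$

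Second, write $w=w_0+\sum a_jw_j$. Then $\ell_{sw}=\ell_sw_0+\sum\ell_{a_js}w_j$, so
$$\ell_z+\ell_s\ell_w=\ell_{z+sw}+\sum_{j=1}^n\lambda_jw_j,\qquad \lambda_j=t_j\ell_s-\ell_{a_js}\in K[t_1,\dots,t_n].$$
We have $\lambda_j(0)=0$, because $a_js\in N$. So, for $t$ near $0$, identity (2) applies over $K$ with $x_0=\ell_{z+sw}(t)$. We also have $\lambda_j(a)=a_js-a_js=0$. By (3), the right side of (2) is therefore congruent to zero, and
$$f(\ell_z+\ell_s\ell_w)\equiv f(\ell_{z+sw})\equiv\tilde f(z+sw).$$
The remainder is unique, so (6) holds.

Now induct on $r$, for all $f$ at once. Every $\tilde f$ is $C^0$. If every such extension is $C^r$ over $A$, then $\tilde g$ is, and (6) says that $\tilde f$ is $C^{r+1}$ over $A$. ∎

## 5. Proof of Theorem B

**Step 1: open sets.** Let $f:U\to U'$ be smooth, where $U\subset V$ and $U'\subset W$ are open. Put $T^AU=U_A$ and $T^Af=\tilde f$, taking $E=W_A$. By (4) and the lemma,
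$$T^Af\Big(x+\sum b_iv_i\Big)=f(x)+\sum_{1\le|\alpha|\le k}b^\alpha c_\alpha\qquad(b_i\in N),\tag{7}$$
where the $c_\alpha$ depend on $f$, $x$ and the $v_i$, but not on $b$. In particular $\pi\circ T^Af=f\circ\pi$, so $T^Af$ maps $U_A$ into $U'_A$.

The composite $T^Ag\circ T^Af$ is an $A$-smooth extension of $g\circ f$, so it equals $T^A(g\circ f)$ by Theorem A. For the same reason, $T^A$ respects identities, restrictions to open sets, projections and tuples.

**Step 2: polynomial maps.** We recall the definitions from [BS, Appendix C]. A map $p:V\to W$ is *homogeneous polynomial of degree $d$* if, for every generating family $(e_i)$ of $V$, there are $w_\alpha\in W$ with
$$p\Big(\sum s_ie_i\Big)=\sum_{|\alpha|=d}s^\alpha w_\alpha .$$
The lift of $p$ to the free module on the $e_i$ is then the diagonal of a $d$-linear map. Extending that map $A$-multilinearly defines $p_A$. A *polynomial map* is a finite sum of homogeneous ones.

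Expanding by multilinearity shows that $p(\ell_z(t))$ is a polynomial in $t$ whose value at $t=a$ is $p_A(z)$. So $p(\ell_z)\equiv_a p_A(z)$ by (3). For smooth $p$, comparison with (5) gives $T^Ap=p_A$. This proves (d).

**Step 3: the fibre maps are polynomial.** Let $f$ be smooth, fix $x\in U$, and define
$$h:V_N\to W_N,\qquad h(y)=T^Af(x+y)-f(x).$$
Given $y_1,\dots,y_r\in V_N$, write $y_j=\sum_ia_iv_{ji}$. Apply (7) to the vectors $v_{ji}$, with $b_{ji}=s_ja_i$. It shows that $h(\sum s_jy_j)$ is a polynomial in $s\in K^r$ with coefficients in $W_N$, all of whose terms have degree between $1$ and $k$.

A polynomial function on $K^r$ determines its coefficients. In one variable, set the variable to $0$, subtract, cancel the variable and repeat; in general, treat one variable at a time.

We may therefore define $h_d(y)$ as the coefficient of $u^d$ in $u\mapsto h(uy)$. Then $h=h_1+\dots+h_k$, and $h_d(\sum s_jy_j)$ is the part of degree $d$ of the polynomial above. By uniqueness, its coefficients are unchanged when the family $(y_j)$ is enlarged, so they are defined for any generating family. Thus $h_d$ is homogeneous polynomial of degree $d$.

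**Step 4: manifolds.** Let $M$ have charts $\phi_i:M_i\to U_i\subset V$ and chart changes $\phi_{ij}$. By Step 1, the maps $T^A\phi_{ij}$ are $A$-diffeomorphisms and satisfy the cocycle relations. Glue the sets $(U_i)_A$ along them to obtain an $A$-manifold $T^AM$.

The projections $(U_i)_A\to U_i$ and the inclusions $U_i\to(U_i)_A$ glue to a $K$-smooth projection and section. The identifications $(U_i)_A=U_i\times V_N$ give the bundle charts. By Step 3, the chart changes have the form required in (c).

As structure group one can take all maps $T^Ag|_{V_N}$, where $g$ is a diffeomorphism between open neighbourhoods of $0$ in $V$ with $g(0)=0$. These form a group by Step 1, and all have degree at most $k$ by Step 3. The fibre map of $T^A\phi_{ij}$ at $x$ arises from $g(v)=\phi_{ij}(x+v)-\phi_{ij}(x)$.

For a smooth map $f:M\to M'$, apply $T^A$ to its chart expressions. By Step 1, the results agree on overlaps. They define an $A$-smooth map $T^Af$ that commutes with the projections and sections. Functoriality and compatibility with products hold because they hold in charts. This proves (a), (b) and (c).

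**Step 5: uniqueness of the functor.** Let $S$ satisfy (a)–(d), and let $f:U\to U'$ be a smooth map between open subsets of modules. Let $\kappa_x$ denote the constant map with value $x\in U$. Constant maps are polynomial, so applying $S$ to $f\circ\kappa_x=\kappa_{f(x)}$ gives $Sf(x)=f(x)$. Hence $Sf=T^Af$ by Theorem A.

By (c), the manifolds $SM$ and $T^AM$ are then glued from the same pieces by the same maps. Under this identification, $Sf$ and $T^Af$ have the same chart expressions for every smooth map $f$ of manifolds.

**Step 6: change of algebra.** Let $\Phi:A\to B$ be a morphism of Weil algebras, that is, a $K$-algebra homomorphism preserving the given nilpotent ideals. Regard $B$-modules as $A$-modules through $\Phi$. The map $\Phi_V=\mathrm{id}_V\otimes\Phi$ is continuous and $A$-linear, and it sends $U_A$ into $U_B$.

Both $T^Bf\circ\Phi_V$ and $\Phi_W\circ T^Af$ are $A$-smooth extensions of $f:U\to W_B$. They are equal by Theorem A. Hence the maps $\Phi_V$ glue to natural smooth bundle maps $T^AM\to T^BM$. By their definition, these are linear in the fibres of each chart and functorial in $\Phi$. ∎

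**Remark on conventions.** Over a ring that is not a field, smoothness need not be a local property [BGN, Remark 1.6]. For a map of manifolds, one can require the chart expressions to be smooth, or only to be smooth near each point. The proof covers both conventions.

The construction is the same in both, because $T^A$ commutes with restriction. In Step 5, if $f$ is smooth in the sense of §2, applying $S$ to (1) and using (a) and (d) gives
$$Sf(z+sw)=Sf(z)+s\,S(f^{[1]})(z,w,s).$$
The induction at the end of §4 then shows that $Sf$ is $A$-smooth in the sense of §2 under either convention, so Theorem A applies.

## References

[B1] W. Bertram, *Differential geometry, Lie groups and symmetric spaces over general base fields and rings*, Mem. Amer. Math. Soc. 192 (2008), no. 900. arXiv:math/0502168.

[B2] W. Bertram, *Simplicial differential calculus, divided differences, and construction of Weil functors*, Forum Math. 25 (2013). arXiv:1009.2354.

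[B3] W. Bertram, *Weil spaces and Weil-Lie groups*, arXiv:1402.2619.

[BGN] W. Bertram, H. Glöckner and K.-H. Neeb, *Differential calculus over general base fields and rings*, Expo. Math. 22 (2004), 213–282. Numbering refers to arXiv:math/0303300.

[BH] W. Bertram and J. Haut, *A functorial approach to differential calculus*, arXiv:2006.04452.

[BS] W. Bertram and A. Souvay, *A general construction of Weil functors*, arXiv:1111.2463.

[CR] D. Carchedi and D. Roytenberg, *On theories of superalgebras of differentiable functions*, Theory Appl. Categ. 28 (2013), 1022–1098.

[DK] E. Dubuc and A. Kock, *On 1-form classifiers*, Comm. Algebra 12 (1984), 1471–1531.

[Ko] A. Kock, *Convenient vector spaces embed into the Cahiers topos*, Cahiers Topologie Géom. Différentielle Catég. 27 (1986), 3–17. Corrigendum and addenda, with G. E. Reyes, ibid. 28 (1987), 99–110.

[KM] A. Kriegl and P. W. Michor, *Product preserving functors of infinite-dimensional manifolds*, Arch. Math. (Brno) 32 (1996), 289–306.

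[KMS] I. Kolář, P. W. Michor and J. Slovák, *Natural Operations in Differential Geometry*, Springer, 1993.

[L] S. Lang, *Algebra*, revised 3rd edition, Springer, 2002.

[Sh] V. V. Shurygin Jr., *Lifts of Poisson structures to Weil bundles*, arXiv:0907.5560.

[So] A. Souvay, *Une approche intrinsèque des foncteurs de Weil*, thesis, Université de Lorraine, 2012.

[W] A. Weil, *Théorie des points proches sur les variétés différentiables*, in: Géométrie différentielle (Strasbourg, 1953), CNRS, 111–117.
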